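\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remar}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Homothetic balanced metrics on toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arezzo, Loi and Zuddas on homothetic balanced metrics on toric \K--Einstein manifolds of dimension $\leq 4$. The idea is to let the tensor power in the balanced condition tend to zero instead of infinity. This shows, in every dimension and for every polarization, that a toric manifold carrying a balanced metric with infinitely many balanced multiples is a product of projective spaces.
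\end{abstract}

\maketitle

\section{Introduction}

A polarized \K\ metric is balanced, in the sense of Donaldson \cite{do}, when its Bergman density function is constant. The condition is not invariant under scaling, so one may ask how many integer multiples of a given metric can satisfy it. On a flag manifold with an invariant polarized metric all of them do. Arezzo, Loi and Zuddas \cite{alz} proposed that only homogeneous metrics can have infinitely many balanced multiples.

We keep their notation. For an ample line bundle $L$ over a compact complex manifold $M$, let $\B(L)$ be the set of balanced metrics polarized by a positive power of $L$, and let $\B_c(L)$ be the set of their \K\ classes. For $g\in\B(L)$ put
$$\B_g=\{mg \mid m\in\Z_{>0},\ mg \text{ is balanced}\}.$$

\medskip
\noindent{\bf Conjecture} (\cite{alz}){\bf :} If $g\in\B(L)$ and $\B_g$ is infinite, then $(M,g)$ is homogeneous.
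\medskip

The subject of this paper is the following result, Theorem 1.2 of \cite{alz}. Here and below, a product of projective spaces may have a single factor.

\begin{theo}\label{main}
Let $M$ be a compact toric \K--Einstein manifold of dimension $n\leq 4$, polarized by its anticanonical bundle $L=K^*$. Then $\B_c(L)$ is infinite. Furthermore, $\B_g$ is infinite for some $g\in\B(L)$ if and only if $M$ is a product of projective spaces.
\end{theo}

The first assertion was known before \cite{alz}, and is derived both there and here from theorems of Mabuchi and Futaki. The substance lies in the second. We obtain it by proving the Conjecture for all toric manifolds.

\begin{theo}\label{general}
Let $L$ be an ample line bundle over a compact toric manifold $M$ of any dimension. If $g\in\B(L)$ and $\B_g$ is infinite, then $M$ is a product of projective spaces and $g$ is homogeneous.
\end{theo}

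The earlier route to Theorem \ref{main} has two stages. The uniqueness theorem for constant scalar curvature metrics identifies $g$ with a \K--Einstein metric. One then has to classify the toric \K--Einstein metrics that are projectively induced, that is, the polynomial solutions of a Monge--Amp\`ere equation. In \cite{alz} this is done by differentiating the equation on five polytopes, one at a time. Manno and Salis \cite{ms} reached dimension $6$, and Di Scala and Sombra \cite{ds} excluded several infinite families. According to Caib\u{a}r and Loi \cite{cl}, a recent preprint of Huang, which we have not seen, states the classification in all dimensions.

Our proof omits both stages. It neither uses nor reproves that classification, and the Einstein equation never appears. We compare a single coefficient in the balanced condition for $mg$ and obtain an identity between two integrals. Both are Laplace transforms in $m$ of real analytic functions, so the identity persists for all real $m>0$. As $m\to0$ it forces the polytope of $L$ to be a product of simplices.

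Several ingredients are borrowed. The first step, constancy of the scalar curvature, is an observation of \cite{alz}. Computing toric Bergman kernels from the norms of monomials is standard (see \cite{sz}). The dependence on $m$ when all multiples are balanced was studied by Cahen, Gutt and Rawnsley \cite{cgr}. Integration over level sets is the classical Gelfand--Leray device, and the link between poles of integrals of $F^{-s}$ and the Newton polytope of $F$ is well known (see \cite{npa}).

\medskip
Section \ref{secprel} recalls the background and proves two lemmata. Theorem \ref{general} is proved in Section \ref{secgeneral} and Theorem \ref{main} in Section \ref{secmain}. The other two results of \cite{alz}, on non-positive \K--Einstein metrics and on blow-ups, are independent of Theorem \ref{main} and are not reproved here; see however Remark \ref{blowup}.

\section{Balanced metrics and Laplace transforms}\label{secprel}

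Let $g$ be a \K\ metric on a compact $n$-dimensional manifold $M$, with \K\ form $\omega\in c_1(L)$ and volume form $d\mu=\omega^n/n!$. Choose a hermitian metric $h$ on $L$ such that $\omega=-\frac{i}{2\pi}\partial\bar\partial\log h(\sigma,\sigma)$ for local holomorphic frames $\sigma$. It is unique up to a constant factor. Set
$$T_{mg}=\sum_j h^m(s_j,s_j),$$
where $\{s_j\}$ is a basis of $H^0(L^m)$ orthonormal for $\int_M h^m(\cdot,\cdot)\,d\mu$. The metric $mg$ is \emph{balanced} if $T_{mg}$ is constant.

On a toric manifold a line bundle is determined by its first Chern class. Hence, for $f$ in the identity component $\Aut_0(M)$ of the automorphism group, we have $f^*L\cong L$ and
\begin{equation}\label{natural}
T_{mf^*g}=T_{mg}\circ f .
\end{equation}

Apart from basic toric geometry, Theorem \ref{general} uses only two classical results.

\begin{theo}[Zelditch \cite{ze}, Lu \cite{lu}]\label{tyz}
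As $m\to\infty$ one has, uniformly on $M$, $T_{mg}=m^n+\frac12\rho\, m^{n-1}+O(m^{n-2})$, where $\rho$ is the suitably normalized scalar curvature of $g$.
\end{theo}

\begin{theo}[Calabi \cite{ca}]\label{calabi}
If $g$ has constant scalar curvature, the identity component of its group of holomorphic isometries is a maximal compact subgroup of $\Aut_0(M)$.
\end{theo}

\begin{lemma}\label{invariant}
Let $M$ be toric and $\B_g$ infinite. Then every compact subgroup of $\Aut_0(M)$ preserves $f^*g$ for some $f\in\Aut_0(M)$.
\end{lemma}

\begin{proof}
For $a,b\in M$, Theorem \ref{tyz} gives $\rho(a)-\rho(b)=O(1/m)$ along the integers $m$ for which $T_{mg}$ is constant. So $\rho$ is constant and Theorem \ref{calabi} applies. In a connected Lie group every compact subgroup can be conjugated into a given maximal one.
\end{proof}

The second lemma allows us to pass from large integers to small real numbers.

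\begin{lemma}\label{laplace}
Let $F=1+c_1x_1+\dots+c_nx_n+(\text{higher order terms})$ be a polynomial with non-negative coefficients and all $c_i>0$. Let $p,q$ be real analytic near $[0,\infty)^n$ and non-negative on it, with $p/F$ and $q$ integrable. If
\begin{equation}\label{pq}
s\int_{[0,\infty)^n}p\,F^{-s}\,dx=\int_{[0,\infty)^n}q\,F^{-s}\,dx
\end{equation}
holds for infinitely many positive integers $s$, then it holds for every real $s>0$.
\end{lemma}

\begin{proof}
Write $x=r\theta$, with $r\geq0$ and $\theta$ in the simplex $\Sigma=\{\theta_i\geq0,\ \sum\theta_i=1\}$, so that $dx=r^{n-1}dr\,d\theta$. Since $\partial_rF(r\theta)\geq\min c_i>0$, the equation $F(r\theta)=e^t$ defines a function $r(t,\theta)$ which is real analytic near $[0,\infty)\times\Sigma$. As $\Sigma$ is compact,
$$P(t)=\int_\Sigma p(r\theta)\,r^{n-1}\,\partial_tr\,d\theta,\qquad
Q(t)=\int_0^t\!\!\int_\Sigma q(r\theta)\,r^{n-1}\,\partial_tr\,d\theta\,dt$$
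are real analytic on $[0,\infty)$, the endpoint included. By Tonelli's theorem, for every $s>0$ the two sides of (\ref{pq}) equal
$$s\int_0^\infty P(t)e^{-st}dt\qquad\text{and}\qquad s\int_0^\infty Q(t)e^{-st}dt .$$
So it suffices to show that $u=P-Q$ vanishes identically.

The number $A=\int_0^\infty|u|e^{-t}dt$ is finite, because $p/F$ is integrable and $Q$ is bounded. If $u\not\equiv0$, then by analyticity $u$ has a strict sign, say positive, on some interval $(0,2\eta]$. For $s\geq 1$ we get
$$\int_0^\infty u\,e^{-st}dt\ \geq\ e^{-s\eta}\int_0^\eta u\,dt-A\,e^{-2(s-1)\eta}.$$
This is positive for all large $s$, contrary to the hypothesis.
\end{proof}

\section{The proof of Theorem \ref{general}}\label{secgeneral}

After replacing $L$ by a power we may suppose that $g$ is polarized by $L$. By Lemma \ref{invariant} and (\ref{natural}) we may also suppose that $g$ is invariant under the compact torus $\T^n$.

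We recall the toric dictionary from \cite{fu}. The pair $(M,L)$ corresponds to a lattice polytope
$$\Delta=\{y\in\R^n \mid \ell_k(y):=\langle y,u_k\rangle+\lambda_k\geq0,\ k=1,\dots,d\},$$
where the $u_k\in\Z^n$ are the primitive inward normals of the facets. The space $H^0(L)$ has a basis $\sigma_\alpha$ indexed by $\alpha\in\Delta\cap\Z^n$. A vertex $v$ lies on exactly $n$ facets, say those with $k\in I_v$, and their normals form a basis of $\Z^n$. It determines a dense chart $\C^n$, with coordinates $(w_k)_{k\in I_v}$, on which $\sigma_v$ does not vanish and
\begin{equation}\label{chart}
\sigma_\alpha=\prod_{k\in I_v}w_k^{\ell_k(\alpha)}\ \sigma_v .
\end{equation}

An integral affine transformation moves any chosen vertex to $0$ and the primitive vectors along its edges, in any chosen order, to $e_1,\dots,e_n$. We then say that $\Delta$ is in \emph{standard position}. In this case we call $z_1,\dots,z_n$ the coordinates at the vertex $0$, and put
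$$x_i=|z_i|^2,\qquad F=1/h(\sigma_0,\sigma_0),$$
with $h$ scaled so that $F(0)=1$. Let $\T^n$ act on $L$ fixing $\sigma_0$. Each of its elements multiplies $h$ by a constant, which equals $1$ because the origin is a fixed point. Thus $F$ is a function of $x$ alone.

\begin{lemma}\label{identity}
Let $\Delta$ be in standard position. There is a constant $c_1>0$ such that, for every real $s>0$,
\begin{equation}\label{key}
s\,c_1\int_Mx_1F^{-s}\,d\mu=\int_MF^{-s}\,d\mu\ \leq\ \mu(M).
\end{equation}
\end{lemma}

\begin{proof}
The sections $z^\alpha\sigma_0^m$, $\alpha\in m\Delta\cap\Z^n$, form an orthogonal basis of $H^0(L^m)$, with squared norms $N_m(\alpha)=\int_Mx^\alpha F^{-m}d\mu$. Hence $T_{mg}=F^{-m}\sum_\alpha x^\alpha/N_m(\alpha)$, and this takes the value $1/N_m(0)$ at the origin. So $mg$ is balanced exactly when
\begin{equation}\label{balanced}
F^m=\sum_{\alpha\in m\Delta\cap\Z^n}\frac{N_m(0)}{N_m(\alpha)}\,x^\alpha .
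\end{equation}
The case $m=1$ shows that $F=1+c_1x_1+\dots+c_nx_n+\cdots$ is a polynomial with non-negative coefficients, and $c_i>0$ since $e_i\in\Delta$. In particular $F\geq1$, which gives the inequality in (\ref{key}).

Comparing the coefficients of $x_1$ in (\ref{balanced}) we find $m\,c_1N_m(e_1)=N_m(0)$. This is the equality in (\ref{key}) for $s=m$, and it holds for infinitely many $m$. Integrating out the angles turns $d\mu$ into $q(x)\,dx$, where
$$q=\det\big(\partial_{x_j}(x_i\,\partial_{x_i}\log F)\big)$$
is a rational function without poles on $[0,\infty)^n$. Now apply Lemma \ref{laplace} with $p=c_1x_1q$. Its integrability hypotheses hold because $N_1(e_1)$ and $\mu(M)$ are finite.
\end{proof}

Letting $s\to0$, we find that every edge direction of $\Delta$ is a root in the sense of Demazure \cite{de}.

\begin{prop}\label{root}
Let $e$ be a primitive lattice vector parallel to an edge of $\Delta$. Then $\langle e,u_k\rangle<0$ for exactly one $k$, and for this $k$ one has $\langle e,u_k\rangle=-1$.
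\end{prop}

\begin{proof}
Put $\Delta$ in standard position with $e=e_1$, so that all $\lambda_k=\ell_k(0)$ are non-negative. Let $v$ be any vertex. By (\ref{chart}), in the chart of $v$,
$$x_1=\Big|\frac{\sigma_{e}}{\sigma_0}\Big|^2=\prod_{k\in I_v}|w_k|^{2\langle e,u_k\rangle},\qquad
F^{-1}=h(\sigma_v,\sigma_v)\prod_{k\in I_v}|w_k|^{2\lambda_k}.$$
On the unit polydisc, $h(\sigma_v,\sigma_v)$ and the density of $\mu$ are bounded below by positive constants. Restricting the first integral in (\ref{key}) to this polydisc and setting $\xi=|w_k|^2$, we obtain a constant $C$ such that
$$\prod_{k\in I_v}\int_0^1\xi^{\langle e,u_k\rangle+s\lambda_k}\,d\xi\ \leq\ \frac Cs\qquad(0<s\leq1).$$
Every factor is bounded below by a positive constant. A factor with $\langle e,u_k\rangle\leq-2$ is infinite for small $s$, and a factor with $\langle e,u_k\rangle=-1$ is at least $1/(s(\lambda_k+1))$. So there is no factor of the first kind, and at most one of the second.

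Let $J=\{k\mid\langle e,u_k\rangle<0\}$, which is not empty since $\Delta$ is bounded. As $v$ was arbitrary, $\langle e,u_k\rangle=-1$ for all $k\in J$. Moreover the facets indexed by $J$ are pairwise disjoint, because two facets that meet have a common vertex.

For $y\in\Delta$ set $\tau(y)=\min_{k\in J}\ell_k(y)$. The point $y+\tau(y)e$ belongs to $\Delta$, and it lies on the $k$-th facet for every $k\in J$ attaining the minimum. Such a $k$ is therefore unique. Thus the closed sets $\{y\in\Delta\mid\ell_k(y)=\tau(y)\}$, $k\in J$, are disjoint and cover $\Delta$. None is empty, since the $k$-th one contains the $k$-th facet. As $\Delta$ is connected, $J$ has one element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\Delta$ in standard position, and number the facets so that $\ell_i(y)=y_i$ for $i\leq n$. Fix $i\leq n$. Proposition \ref{root} applied to $-e_i$ shows that $u_i=e_i$ is the only normal with positive $i$-th coordinate. Applied to $e_i$, it shows that exactly one normal has negative $i$-th coordinate, and that this coordinate is $-1$. Hence
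$$u_k=-\sum_{i\in S_k}e_i\qquad(k>n),$$
where the sets $S_k$ form a partition of $\{1,\dots,n\}$. This means that
$$\Delta=\prod_{k>n}\Big\{(y_i)_{i\in S_k}\ \Big|\ y_i\geq0,\ \sum_{i\in S_k}y_i\leq\lambda_k\Big\},$$
and so $M\cong\prod_{k>n}\C P^{|S_k|}$. Finally, the compact group $\prod_{k>n} PU(|S_k|+1)$ acts transitively on $M$. By Lemma \ref{invariant} it preserves a metric isometric to $g$, so $g$ is homogeneous.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

For the first assertion we follow \cite{alz} and quote two known facts.

\begin{enumerate}
\item[(a)] Futaki \cite{fut} attaches to a polarized manifold $(M,L)$ linear forms $\mathcal F_1,\dots,\mathcal F_n$ on the Lie algebra of $\Aut(M,L)$, invariant under the adjoint action of that group. If they all vanish and $c_1(L)$ contains a metric of constant scalar curvature, then $(M,L^m)$ is Chow polystable for all large $m$ (Mabuchi \cite{mab}; see \cite[\S\S2--3]{fut2} for this formulation). In that case $c_1(L^m)$ contains a balanced metric (Zhang \cite{zha}).
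\item[(b)] Let $M$ be a toric \K--Einstein Fano manifold of dimension $n\leq4$, and let $W\subset GL(n,\Z)$ be the symmetry group of its anticanonical polytope $\{\langle y,u_k\rangle\geq-1\}$. Then $W$ fixes no non-zero vector (\cite{bs}; see also \cite[Proposition 1.4]{np}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L=K^*$, every automorphism of $M$ lifts to $L$. Decompose the Lie algebra of $\Aut(M)$ into weight spaces for $(\C^*)^n$. By invariance, each $\mathcal F_j$ vanishes on the spaces of non-zero weight. A vector field of weight zero is invariant on the open orbit, so it lies in the Lie algebra of the torus. The elements of $W$ act on $M$ by automorphisms normalizing the torus. Hence the restriction of $\mathcal F_j$ to that Lie algebra is a $W$-invariant vector, which is zero by (b). By (a), all large multiples of $c_1(L)$ contain balanced metrics, and $\B_c(L)$ is infinite.

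If $\B_g$ is infinite for some $g\in\B(L)$, then $M$ is a product of projective spaces by Theorem \ref{general}. Conversely, on such a product $c_1(L)$ contains a product $g$ of multiples of Fubini--Study metrics. It is invariant under a transitive subgroup of $\Aut_0(M)$, so by (\ref{natural}) every $T_{mg}$ is constant. Thus $g\in\B(L)$ and $\B_g$ is infinite.
\end{proof}

\begin{remar}
The bound on the dimension enters only through (b), which Nill and Paffenholz \cite{np} verified by computer for $n\leq6$. So Theorem \ref{main} holds in that range, and its second assertion holds in every dimension. In dimension $7$ there is a toric \K--Einstein manifold which is not asymptotically Chow semistable \cite{osy}.
\end{remar}

\begin{remar}\label{blowup}
The blow-up theorem \cite[Theorem 1.3]{alz} rests on a computation at infinity, meant to show that $|R|^2-4|\Ric|^2$ is not constant for the scalar-flat $U(n)$-invariant model metric on $Bl_0\C^n$. It is quicker to compute on the exceptional divisor, which is totally geodesic with normal bundle $\mathcal O(-1)$. Take a unitary frame whose last vector is normal. After scaling, invariance leaves only the components
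$$R_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj},\qquad R_{i\bar jn\bar n}=-\delta_{ij}\qquad(i,j,k,l<n),$$
those obtained from them by the \K\ symmetries, and $R_{n\bar nn\bar n}$. Scalar flatness forces the last one to be $-(n-1)(n-2)$. Hence on the divisor
$$|R|^2-4|\Ric|^2=-3n(n^2-1)(n-2).$$
Since the curvature decays at infinity, this gives the required non-constancy for $n\geq3$. For $n=2$ the function vanishes identically \cite{cal}, so that argument does not apply to surfaces. Toric surfaces are covered by Theorem \ref{general}; we make no claim about the others.
\end{remar}

\end{document}
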